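\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbf H}
\newcommand{\htr}{\mathbb H^3_{\RR}}
\newcommand{\OK}{\mathscr O_K}
\newcommand{\Q}{\mathscr Q}
\newcommand{\B}{\mathscr B}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\vreg}{\mathrm v_{\rm reg}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{On the perfect binary Hermitian forms\\ over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
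\maketitle

\begin{abstract}
The perfect binary Hermitian forms over an imaginary quadratic field
tile hyperbolic $3$-space by ideal polytopes. We prove that exactly
eight combinatorial types of polytopes occur as the field varies. As
the discriminant tends to $-\infty$, we give an asymptotic formula
with a power saving for the number of nonequivalent perfect forms, and
we prove that almost all the polytopes are tetrahedra.
\end{abstract}

\section{Introduction}

Voronoi's theory of perfect quadratic forms has a Hermitian
counterpart, due to Koecher \cite{Koe} and Ash \cite{Ash}. In two
variables over an imaginary quadratic field, it yields a tiling of the
real hyperbolic space $\htr$ by ideal polytopes, which is invariant
under the Bianchi group. Such tilings are a basic tool in the
computation of Bianchi modular forms (see for instance \cite{Cre,Yas}).
In this paper, we determine the polytopes that occur, and we count
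them asymptotically.

Yasaki \cite{Yas} computed these tilings for many fields. He found
only eight combinatorial types of polytopes, and pointed out that no
reason for this was known. Scheckelhoff, Thalagoda and Yasaki
\cite{STY} extended the computation to all absolute discriminants up
to $5000$. They proved that the number of types is finite
\cite[Theo.~4.1]{STY}, obtained a lower bound on the number of perfect
forms by a volume argument \cite[Theo.~4.7]{STY}, and gave a heuristic
for a better lower bound. As far as we know, neither the list of the
types nor an asymptotic formula has been established.

Let $K\subset\CC$ be an imaginary quadratic field. We write $D_K$ for
its discriminant, $\OK$ for its ring of integers and $\zeta_K$ for its
zeta function. Let $h$ be a positive definite Hermitian form on
$\CC^2$, scaled so that its minimum on $\OK^2-\{0\}$ is $1$. Its
\emph{minimal vectors} are the $v\in\OK^2$ with $h(v)=1$, and $h$ is
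\emph{perfect} if no other Hermitian form takes the value $1$ on all
of them. The \emph{Voronoi polytope} of a perfect form is the convex
hull in $\htr$ of the points of $\PP^1(\CC)=\partial\htr$ defined by
its minimal vectors. These polytopes tile $\htr$.

\begin{theo}\label{theo:types}
Over any imaginary quadratic field, every Voronoi polytope is
combinatorially a tetrahedron, a square pyramid, a triangular
dipyramid, a triangular prism, an octahedron, a hexagonal cap, a
cuboctahedron or a truncated tetrahedron.
\end{theo}

The hexagonal cap, or triangular cupola, has nine vertices, and its
faces are a hexagon, three quadrilaterals and four triangles. By the
tables of \cite{Yas}, the eight types do occur, over $\QQ(\sqrt{-d})$
for $d=3,10,73,7,1,6,2,11$ respectively.

Let $N_K$ be the number of $\GL_2(\OK)$-classes of perfect forms. By
Humbert's formula (see \cite[Sect.~8.8]{EGM}), the volume of
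$\GL_2(\OK)\backslash\htr$ is
$$
V_K=\frac{|D_K|^{3/2}\,\zeta_K(2)}{8\pi^2}\;.
$$

\begin{theo}\label{theo:count}
There exists an absolute constant $c>0$ such that, for every
$\epsilon>0$,
$$
N_K=c\,V_K+O_\epsilon\big(|D_K|^{5/4+\epsilon}\big)\;.
$$
The number of classes of perfect forms whose Voronoi polytope is not a
tetrahedron is $O_\epsilon(|D_K|^{5/4+\epsilon})$.
\end{theo}

The constant $c$ is an integral over a real quadric, see Equation
\eqref{eq:constant}. We do not evaluate it in closed form.

Both proofs use the imaginary part of the determinant, which makes
$(\OK^2,h)$ a symplectic lattice of rank $4$ in the sense of Buser and
Sarnak \cite{BS}. Theorem \ref{theo:types} comes from a description of
the symplectic lattices with at least six pairs of minimal vectors.
For Theorem \ref{theo:count}, we fix the symplectic lattice and let
the action of $\OK$ vary. The possible actions are the integer points
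of a quadric in five variables, and the problem becomes one of
equidistribution of these points. This parametrization is the
analogue, for negative discriminants, of Humbert's singular relations
(see \cite[Chap.~IX]{vdG}).

If all the polytopes were tetrahedra, then $N_K$ would be at least
$V_K/\vreg$, where $\vreg=1.0149\dots$ is the volume of the regular
ideal tetrahedron. Our last result says that this bound does hold for
large discriminants.

\begin{coro}\label{coro:lower}
We have $c>1/\vreg$. In particular, $N_K>V_K/\vreg$ for all but
finitely many imaginary quadratic fields $K$.
\end{coro}

\section{Classifying the Voronoi polytopes}
\label{sect:types}

We start with a setting that does not depend on $K$. Let
$L=\ZZ^4\subset\RR^4$, and let $E$ be the unimodular alternating form
on $L$ with block matrix
$\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$. Let $\Q$ be
the set of the endomorphisms $J$ of $\RR^4$ such that $J^2=-1$ and
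$E(Ju,v)=E(u,Jv)$ for all $u,v$. For every $J\in\Q$, the formula
$$
\delta_J(u,v)=E(Ju,v)+i\,E(u,v)
$$
defines a nonzero alternating $\CC$-bilinear form on the complex
vector space $(\RR^4,J)$. If $v_1,\dots,v_4$ span four distinct
complex lines, these lines have cross-ratio
\begin{equation}\label{eq:cross}
\frac{\delta_J(v_1,v_2)\,\delta_J(v_3,v_4)}
{\delta_J(v_1,v_3)\,\delta_J(v_2,v_4)}\;.
\end{equation}

A \emph{Hermitian pair} $(J,q)$ consists of an element $J\in\Q$ and of
a positive definite quadratic form $q$ on $\RR^4$, with minimum $1$ on
$L-\{0\}$, such that $q\circ J=q$. Thus $q$ is a Hermitian form on
$(\RR^4,J)$, and we define perfect pairs and their polytopes as in the
introduction. A pair is perfect if and only if the points of the
projective line defined by its minimal vectors do not all lie on one
circle. We write $\scal{\cdot}{\cdot}$ for the scalar product of $q$.

Let $R=\frac12\sqrt{|D_K|}$. We have $\OK=\ZZ[\omega]$ with
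$\omega=\frac\sigma2+iR$, where $\sigma\in\{0,1\}$ has the parity of
$D_K$. The alternating form $\frac1R\Imag\det$ on $\OK^2$ is integral
and unimodular, as one sees in the basis
$(1,0),(0,\omega),(\omega,0),(0,1)$. Hence we may identify
$(\OK^2,\frac1R\Imag\det)$ with $(L,E)$. Multiplication by $i$ becomes
an element $J_K$ of $\Q$, and the perfect forms over $K$ become the
perfect pairs $(J_K,q)$.

We say that a positive definite form $q$ with minimum $1$ on $L-\{0\}$
is \emph{symplectic} if there exist $\kappa>0$ and an isometry $I$ of
$q$ with $I^2=-1$ such that
\begin{equation}\label{eq:sympl}
\scal{Iu}{v}=\kappa\,E(u,v)
\end{equation}
for all $u,v$. Then $I$ preserves $E$, the area form of any $I$-stable
plane is $\pm\kappa E$, and $L$ has covolume $\kappa^2$. Let $\HH$ be
Hamilton's quaternion algebra, with its usual norm.

\begin{lemm}\label{lemm:quat}
If $(J,q)$ is a Hermitian pair, then $q$ is symplectic and $IJ=-JI$.
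Consequently, $(\RR^4,q)$ can be identified isometrically with $\HH$
in such a way that $Iu=ui$ and $Ju=uj$.
\end{lemm}

\begin{proof}
Choose orthonormal complex coordinates on $(\RR^4,J)$ in which
$\kappa\,\delta_J(z,w)=z_1w_2-z_2w_1$ for some $\kappa>0$. The
antilinear isometry $I(z_1,z_2)=(-i\bar z_2,\,i\bar z_1)$ has square
$-1$ and satisfies Equation \eqref{eq:sympl}. The anticommuting maps
$I$ and $J$ make $\RR^4$ a right $\HH$-module, and any unit vector is
a basis of it.
\end{proof}

In this model, the Hopf map $\Theta:u\mapsto u\,j\,\bar u$, defined on
unit vectors, identifies the projective line of $(\RR^4,J)$
conformally with the sphere of unit pure quaternions. In the Klein
model of $\htr$, the polytope of a perfect pair is therefore the
Euclidean convex hull of the images by $\Theta$ of the minimal
vectors.

\medskip
We shall use the following classical results of Lagrange, Gauss,
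Korkine and Zolotarev (see \cite[Chap.~6]{Mar}). A Euclidean lattice
with minimum $1$ and rank $2$, $3$ or $4$ has covolume at least
$\frac{\sqrt3}2$, $\frac1{\sqrt2}$ or $\frac12$ respectively. In rank
$2$, equality holds only for the hexagonal lattice. In rank $4$, it
holds only for the Hurwitz order of $\HH$, which has $12$ pairs $\pm
v$ of minimal vectors, and every other lattice has at most $10$ pairs.
We call a symplectic form $q$ \emph{exceptional} if $(L,q)$ is
isometric to the Hurwitz order. Every symplectic form has the
following properties.
\begin{enumerate}
\item[(a)] We have $\kappa^2\geq\frac12$, with equality only if $q$ is
exceptional. Hence $E(u,v)\in\{0,\pm1\}$ for all minimal vectors
$u,v$, by Equation \eqref{eq:sympl}.
\item[(b)] Any $k$ linearly independent minimal vectors are part of a
basis of $L$, unless $k=4$ and $q$ is exceptional. Indeed, they
generate a lattice of covolume at most $1$, whose index in its
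saturation is therefore less than $2$.
\item[(c)] If $q$ is not exceptional, then every \emph{circuit} (a
linearly dependent set of minimal vectors all of whose proper subsets
are independent) satisfies a relation with coefficients $\pm1$.
Indeed, by (b), each of its elements is an integral combination of the
others. In particular, minimal vectors are independent if and only if
they are so in $L/2L$.
\end{enumerate}

A \emph{triangle} is a triple of minimal vectors with sum zero. It is
\emph{isotropic} if $E$ vanishes on the plane that it spans. Theorem
\ref{theo:types} rests on the next result.

\begin{prop}\label{prop:six}
Let $q$ be a nonexceptional symplectic form with at least six pairs of
minimal vectors, all of whose triangles are isotropic. Then the
minimal vectors of $q$ are $\pm a_i,\pm w_i$ for $i=1,2,3$, where
$(a_1,a_2,a_3)$ and $(w_1,w_2,w_3)$ are triangles and $E(a_i,w_i)=0$
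for every $i$.
\end{prop}

\begin{proof}
\emph{Step 1: there is a triangle.} Assume the contrary, and choose
six pairwise nonproportional minimal vectors. Their relations modulo
$2$ form a space of dimension at least $2$, and by (c), each nonzero
relation involves at least four vectors. In a plane of relations, each
vector appears in at most two of the three nonzero relations. Hence
the six vectors can be named $v_i,v_i'$ for $i=1,2,3$, in such a way
that $\{v_i,v_i',v_j,v_j'\}$ is a circuit whenever $i\neq j$. The
vectors $v_1,v_1',v_2,v_3$ are independent, since otherwise some
relation modulo $2$ would involve only $v_2'$ and $v_3$. They form a
basis of $L$ by (b).

After changing signs, we have $v_2+v_2'=v_1+v_1'$ and $v_3+v_3'=v_1\pm
v_1'$. With the minus sign, the circuit $\{v_2,v_2',v_3,v_3'\}$ would
span $\RR^4$. So $p=v_i+v_i'$ does not depend on $i$. Let
$\gamma=q(p)$ and $u_i=\frac12(v_i-v_i')$. Our six vectors are the
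$\frac p2\pm u_i$, the $u_i$ form a basis of $p^\perp$, and
$q(u_i)=1-\frac\gamma4$.

Let $n_i=E(p,u_i)=E(v_i',v_i)$ and $e_{ij}=E(u_i,u_j)$. Changing the
signs of the $u_i$, we may assume that $n_i\in\{0,1\}$. Since $E$ is
unimodular,
\begin{equation}\label{eq:pf}
n_1e_{23}-n_2e_{13}+n_3e_{12}=\pm1\;.
\end{equation}
By (a), the four numbers $E(\frac p2\pm u_i,\frac p2\pm u_j)$ belong
to $\{0,\pm1\}$. This gives $e_{ij}=0$ if $n_i=n_j=1$, and
$e_{ij}=\pm\frac12$ if $n_i\neq n_j$. By Equation \eqref{eq:pf}, we
may thus assume that $(n_1,n_2,n_3)$ is $(1,0,0)$ or $(1,1,0)$.

Let $r=\frac{2\kappa}{\gamma}Ip$ and $\beta=q(r)$. We have
$\beta\gamma=4\kappa^2$, $E(p,r)=2$ and
$\scal{r}{u_i}=\frac\beta2n_i$. The vector $r$ spans the kernel of the
restriction of $E$ to $p^\perp$, so that
$r=\pm2(e_{23}u_1-e_{13}u_2+e_{12}u_3)$. The plane
$\ell=\{p,r\}^\perp$ is $I$-stable, hence
\begin{equation}\label{eq:area}
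q(y)\,q(y')-\scal{y}{y'}^2=\kappa^2E(y,y')^2
\quad\text{for all } y,y'\in\ell\;.
\end{equation}

If $(n_1,n_2,n_3)=(1,0,0)$, then $e_{23}=\pm1$ and $u_2,u_3\in\ell$.
Changing the signs of $u_2,u_3$, we have $r=2u_1+u_2+u_3$. Let
$A=q(u_2+u_3)$ and $B=q(u_2-u_3)$. Both $A+B$ and $A+\beta=q(2u_1)$
are equal to $4-\gamma$, so that $B=\beta$. Equation \eqref{eq:area}
gives $AB=4\kappa^2=\beta\gamma$, so that $A=\gamma$. Therefore
$4\kappa^2=\gamma(4-2\gamma)\leq2$, which contradicts (a).

If $(n_1,n_2,n_3)=(1,1,0)$, then $r=u_1+u_2$. The vectors
$y=\frac12(u_1-u_2)$ and $u_3$ lie in $\ell$, and
$E(y,u_3)=\pm\frac12$. As there is no triangle, $2y=v_1-v_2$ is not
minimal, hence $q(2y)=4-\gamma-\beta>1$. By Equation \eqref{eq:area},
$$
16\scal{u_1}{u_3}^2=16\scal{y}{u_3}^2
=(4-\gamma-\beta)(4-\gamma)-\beta\gamma
=(4-\gamma)^2-4\beta>(2-\gamma)^2\;.
$$
On one of the two nonzero vectors $u_1\pm u_3$ of $L$, the form $q$ is
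therefore less than $2-\frac\gamma2-\frac12|2-\gamma|\leq1$, a
contradiction.

\medskip\noindent
\emph{Step 2: coordinates.} Let $(a_1,a_2,a_3)$ be a triangle, with
indices modulo $3$, and let $P$ be the plane that it spans. By (b),
$P\cap L$ is the hexagonal lattice generated by the $a_k$. Since $P$
is isotropic, we have $P^\perp=IP$. Write any $w\in L$ as $w=y+z$ with
$y\in P$ and $z\in P^\perp$. Then
$$
q(z)=\frac23\sum_k\scal{Ia_k}{z}^2
=\frac{2\kappa^2}3\sum_kE(a_k,w)^2\;.
$$
The integers $E(a_k,w)$ have sum zero, so the sum of their squares is
$0$, $2$ or at least $6$. By (a), every minimal vector outside $P$
thus belongs, up to sign, to one of the three cosets of $P\cap L$
$$
L_i=\{w\in L\;:\;E(a_i,w)=0,\;E(a_{i+1},w)=1,\;E(a_{i-1},w)=-1\}\;.
$$
Define the \emph{coordinates} $(s,t)$ of $w\in L_i$ by
$y=s\,a_{i+1}-t\,a_{i-1}$. As $w$ ranges over $L_i$, they range over a
coset of $\ZZ^2$ in $\RR^2$. If $w'=y'+z'\in L_{i+1}$ has coordinates
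$(s',t')$, then
\begin{equation}\label{eq:coord}
q(w)=s^2+st+t^2+\tfrac43\kappa^2,\qquad
E(w,w')=E(y,w')-E(y',w)=s'-t\;.
\end{equation}
If $w\in L_i$ is minimal, then $|2\scal{w}{a_k}|\leq1$ for every $k$.
In case of equality, $w$ and one of $\pm a_k$ belong to a triangle,
which forces $k=i$. This reads
\begin{equation}\label{eq:hex}
|2s+t|<1,\qquad|s+2t|<1,\qquad|s-t|\leq1\;.
\end{equation}
In particular $|s|,|t|<\frac23$. Moreover, if $|s|,|t|>\frac13$, then
$s$ and $t$ have opposite signs and $|s|+|t|\leq1$.

\medskip\noindent
\emph{Step 3: each $L_i$ contains a minimal vector.} A minimal vector
of $L_i$ has $q(y)=1-\frac43\kappa^2<\frac13$. The difference of two
of them is thus one of the $\pm a_k$, and $k=i$ as above. Hence $L_i$
contains at most two minimal vectors, and if it contains two, then
$s-t\in\ZZ$ on $L_i$. In this case, since $E$ is integral, Equation
\eqref{eq:coord} shows that the map $(s,t)\mapsto(t,s)$ exchanges the
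sets of coordinates of $L_{i-1}$ and $L_{i+1}$. So either both or
neither of $L_{i-1},L_{i+1}$ contain a minimal vector. As $L_1\cup
L_2\cup L_3$ contains at least three minimal vectors, the claim
follows.

\medskip\noindent
\emph{Step 4: conclusion.} Let $w_i\in L_i$ be any minimal vectors,
with coordinates $(s_i,t_i)$, and let
$k_i=E(w_i,w_{i+1})=s_{i+1}-t_i$. If $k_i\neq0$, then $s_{i+1}$ and
$t_i$ have opposite signs, and their absolute values exceed $\frac13$
and add up to $1$. If $k_i=0$, then the equality $q(w_i)=q(w_{i+1})$
gives
\begin{equation}\label{eq:alt}
t_{i+1}=s_i\quad\text{or}\quad s_i+t_i+t_{i+1}=0\;.
\end{equation}
Let us prove that all the $k_i$ vanish.

Assume that none of them does. Then $|s_i|+|t_i|\leq1$ for every $i$,
and these three numbers add up to $3$, so they are equal to $1$.
Comparing signs, we see that $(s_i,t_i)$ does not depend on $i$. Hence
$w_1+w_2+w_3=0$, and this triangle is not isotropic, a contradiction.

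Assume that exactly one vanishes, say $k_1$. Then $s_3,t_3$ have
opposite signs and $|s_3|+|t_3|\leq1$. Hence $s_1,t_2$ have opposite
signs and $|s_1-t_2|\geq1$. By Equation \eqref{eq:alt}, the number
$s_1-t_2$ is $0$ or $2s_1+t_1$, which contradicts Equation
\eqref{eq:hex}.

Assume that exactly two vanish, say $k_1$ and $k_2$, and let
$(s,t)=(s_2,t_2)$. Then $t_1=s$ and $s_3=t$. By Equation
\eqref{eq:alt}, we have $s_1\in\{t,-s-t\}$ and $t_3\in\{s,-s-t\}$. As
$|s_1-t_3|=1$, Equation \eqref{eq:hex} leaves only the possibility
$s_1=t$, $t_3=s$, with $|s-t|=1$. Thus $w_1$ and $w_3$ have
coordinates $(t,s)$, and $L_2$ also contains a minimal vector with
these coordinates. Replacing $w_2$ by it brings us back to the first
case.

Hence $s_{i+1}=t_i$ for every $i$, which implies that $w_1+w_2+w_3=0$.
This holds for every choice of the $w_i$, so each $L_i$ contains only
one minimal vector.
\end{proof}

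\begin{proof}[Proof of Theorem \ref{theo:types}]
Let $\Pi$ be the polytope of a perfect pair $(J,q)$ with $J=J_K$. A
$3$-dimensional polytope with at most five vertices is a tetrahedron,
a square pyramid or a triangular dipyramid. Assume that $\Pi$ has at
least six vertices. Then $K\neq\QQ(\sqrt{-3})$, since that field has
six units and there are at most $24$ minimal vectors. There are three
cases.

\medskip
First assume that $q$ is exceptional, and identify $L$ with the
Hurwitz order. An orthogonal complex structure on $\HH$ is a left or a
right multiplication by a unit pure quaternion. As $I$ and $J$
anticommute, we may assume, after a quaternionic conjugation, that
$Iu=u\xi$ and $Ju=u\eta$ with $\xi\perp\eta$. The numbers
$\sqrt2\,\scal{\xi}{v}=E(1,v)$ are integers for $v=i,j,k$. So
$\sqrt2\,\xi$ has coordinates $\pm1,\pm1,0$ in some order, and two
coordinates of $\eta$ have the same absolute value.

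The vertices of $\Pi$ are the points $u\eta\bar u$, where $u$ is a
Hurwitz unit. They form the orbit of $\eta$ under the rotation group
of a regular tetrahedron, and $\eta$ lies on a plane of symmetry of
this tetrahedron. Let $a,a,b$ be the absolute values of the
coordinates of $\eta$. The convex hull of the orbit is an octahedron
if $a=0$, a truncated tetrahedron if $0<a<b$, a tetrahedron if $a=b$,
and a cuboctahedron if $a>b$.

\medskip
Next assume that $q$ is not exceptional and has a nonisotropic
triangle $(v,v_2,v_3)$. We use the model of Lemma \ref{lemm:quat}. The
quaternion $\rho=v_2v^{-1}$ has order $3$. Let $C=\RR[\rho]$ and
$\Lambda=\ZZ[\rho]\,v$. By (a), the form $E$ is unimodular on
$\Lambda$. Hence $L=\Lambda\oplus\Lambda'$, where $\Lambda'$ is the
$E$-orthogonal of $\Lambda$ in $L$, and $E$ is unimodular on
$\Lambda'$. By Equation \eqref{eq:sympl}, the lattice $\Lambda'$ spans
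the plane $C^\perp vi$.

For every unit $m\in C^\perp$, the isometry $\iota:u\mapsto mui$
preserves $E$ and maps $Cv$ onto $C^\perp vi$. Thus $\Lambda'$ has the
same covolume $\frac{\sqrt3}2$ as $\Lambda$. Its minimum being at
least $1$, it is hexagonal with minimum $1$. Choose $m$ such that
$v'=mvi$ is a minimal vector of $\Lambda'$, so that
$\Lambda'=\ZZ[\rho]\,v'$. For every $z\in C$, we have $\iota(zv)=\bar
zv'$ and $\iota(zv')=\bar zv$. Therefore $L$ is invariant under
$\iota$ and under $u\mapsto\rho u$.

We have $\Theta(\rho u)=\rho\,\Theta(u)\,\bar\rho$ and $\Theta(\iota
u)=-m\,\Theta(u)\,\bar m$. Hence $\Pi$ is invariant under a rotation
of order $3$, whose axis we call vertical, and under the reflection in
the vertical plane $m^\perp$. They generate a dihedral group $\Sigma$
of order $6$. No vertex $\Theta(u)$ lies on the axis: otherwise $Cu$
would be $J$-stable, $\OK$ would act by similarities on the hexagonal
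lattice $L\cap Cu=\ZZ[\rho]\,u$, and $K$ would be $\QQ(\sqrt{-3})$.

The six pairs of minimal vectors in $\Lambda\cup\Lambda'$ give a
single $\Sigma$-orbit of vertices, which lies in a horizontal plane.
As $(J,q)$ is perfect, there are further pairs. They come in orbits of
three under $\rho$, and the total is at most ten, so there are exactly
three of them. Thus $\Pi$ is the convex hull of two $\Sigma$-orbits in
distinct horizontal planes, the first one a triangle or a hexagon, the
second one a triangle. All the sides of these polygons are orthogonal
to mirrors of $\Sigma$. Two such triangles have equal or opposite
outer normals, and $\Pi$ is then a prism or an octahedron. For a
hexagon and a triangle, the outer normals of the triangle are three
alternate outer normals of the hexagon, and $\Pi$ is a hexagonal cap.

\medskip
In the remaining case, Proposition \ref{prop:six} applies, and $\Pi$
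has the six vertices $\Theta(a_i),\Theta(w_i)$. Since $\delta_J(u,v)$
is real when $E(u,v)=0$, the cross-ratio \eqref{eq:cross} of
$a_i,a_j,w_i,w_j$ is real for $i\neq j$. The three lines joining
$\Theta(a_i)$ to $\Theta(w_i)$ are thus pairwise coplanar. They do not
lie in one plane, so they meet at a point $o$ of the projective space.
This point is not on the sphere, as the six vertices are distinct. If
$o$ is inside the sphere, then $\Pi$ is an octahedron. If it is
outside, a projective transformation preserving the ball makes the
three chords parallel, and $\Pi$ is a prism.
\end{proof}

\section{Counting perfect binary Hermitian forms}
\label{sect:count}

For a subset $T$ of $\CC$, let $N_K(T)$ be the number of classes of
perfect forms over $K$ whose polytope is a tetrahedron having one of
its cross-ratios in $T$. We shall prove a version of Theorem
\ref{theo:count} that also gives the distribution of the shapes of the
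tetrahedra.

\begin{theo}\label{theo:general}
For every semialgebraic subset $T$ of $\CC=\RR^2$, there exists
$c(T)\geq0$ such that, for every $\epsilon>0$,
$$
N_K(T)=c(T)\,V_K+O_{T,\epsilon}\big(|D_K|^{5/4+\epsilon}\big)\;.
$$
Furthermore, $N_K-N_K(\CC)=O_\epsilon(|D_K|^{5/4+\epsilon})$.
\end{theo}

We assume until the end of its proof that $D_K<-4$. We refer to
\cite{BCR} for the standard properties of semialgebraic sets.

The endomorphisms of $\RR^4$ that are self-adjoint for $E$ are the
sums of a scalar and of a matrix
$$
J_x=\begin{pmatrix}
x_0&x_3&0&x_1\\ -x_4&-x_0&-x_1&0\\ 0&x_2&x_0&-x_4\\ -x_2&0&x_3&-x_0
\end{pmatrix},
\qquad\text{where}\quad J_x^2=x_0^2-x_1x_2-x_3x_4\;.
$$
This identifies $\Q$ with the connected quadric
$\{x\in\RR^5:x_1x_2+x_3x_4-x_0^2=1\}$. We endow it with the measure
$d\lambda=|x_1|^{-1}dx_0\,dx_1\,dx_3\,dx_4$, which is invariant under
the orthogonal group of the quadric. Let $\Q_K$ be the set of the
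$J\in\Q$ such that $\frac\sigma2+RJ$ preserves $L$. With
$f(b)=|b+\omega|^2\in\ZZ[b]$, we have
$$
\Q_K=\Big\{\frac1R\big(b+\tfrac\sigma2,\,a,\,a',\,d,\,e\big)\;:\;
a,a',b,d,e\in\ZZ,\;\;aa'+de=f(b)\Big\}\;.
$$
Let $G$ be the group of the elements of $\GL_4(\ZZ)$ that preserve $E$
up to sign. It acts by conjugation on $\Q$ and on $\Q_K$. It also acts
on the perfect pairs, and this action preserves the cross-ratios
\eqref{eq:cross}.

\begin{lemm}\label{lemm:orbit}
The group $G$ is transitive on $\Q_K$, and the stabilizer of $J_K$ is
$\GL_2(\OK)$. Hence the classes of perfect forms over $K$ correspond
bijectively to the $G$-orbits of perfect pairs $(J,q)$ with
$J\in\Q_K$.
\end{lemm}

\begin{proof}
Let $J\in\Q_K$. Then $L$ is an $\OK$-submodule of $(\RR^4,J)$, and
$$
R\,\delta_J(u,v)=E(\omega u,v)-\bar\omega\,E(u,v)\in\OK
$$
for all $u,v\in L$. Let $\mathfrak a$ be the ideal generated by these
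values. If $z\in\mathfrak a^{-1}$, then
$E(zu,v)=\frac1R\Imag(zR\,\delta_J(u,v))$ is an integer for all
$u,v\in L$. As $E$ is unimodular, we get $zL\subset L$, hence
$z\in\OK$. So $\mathfrak a=\OK$, and $R\,\delta_J$ is an isomorphism
from $\bigwedge^2_{\OK}L$ to $\OK$. By Steinitz's theorem, $L$ is
free, and it has a basis in which $R\,\delta_J=\det$. This proves that
$(L,E,J)$ is isomorphic to $(L,E,J_K)$. Finally, the elements of
$\GL_2(\OK)$ have determinant $\pm1$, so they all belong to $G$.
\end{proof}

The equidistribution of integer points on quadrics in five variables
is a classical application of the circle method (see \cite{HB}). We
need it for semialgebraic sets with an explicit error term, and we
give a direct proof by the standard method of complete exponential
sums.

\begin{prop}\label{prop:equi}
For every bounded semialgebraic subset $S$ of $\Q$, we have
$$
\card(S\cap\Q_K)=\frac{\zeta_K(2)}{\zeta(2)\,\zeta(4)}\;\lambda(S)\,R^3
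+O_{S,\epsilon}\big(R^{5/2+\epsilon}\big)\;.
$$
\end{prop}

\begin{proof}
Write $\mathbf e_k(t)=e^{2\pi it/k}$. For $a\geq1$ and $m\in\ZZ^3$, let
$$
S_a(m)=\sum_{\substack{b,d,e\bmod a\\ de\equiv f(b)\bmod a}}
\mathbf e_a(m_1b+m_2d+m_3e)\;.
$$
We detect the congruence by additive characters, sort them by their
order $k=a/g$, and sum over $d$ and $e$. This gives
$$
S_a(m)=\sum_{g\mid\gcd(a,m)}g^2\;T_{a/g}(m/g)\;,
$$
where
$$
T_k(m)=\sum_{t\in(\ZZ/k\ZZ)^\times}\;\sum_{b\bmod k}
\mathbf e_k\big(m_1b-tf(b)-m_2m_3t^{-1}\big)\;.
$$
The inner sum is a quadratic Gauss sum, so that
$|T_k(m)|\leq\sqrt2\,k^{3/2}$. If $k=p$ is an odd prime, completing
the square gives
$$
|T_p(m)|=\sqrt p\;\Big|\sum_{t\in(\ZZ/p\ZZ)^\times}\Big(\frac tp\Big)\,
\mathbf e_p\Big(4^{-1}\big(D_K\,t+(m_1^2-4m_2m_3)\,t^{-1}\big)\Big)\Big|\;.
$$
The last sum is a Sali\'e sum, a Gauss sum or zero, so its modulus is
at most $2\sqrt p$ (see \cite[Sect.~12.3]{IK}). Thus $|T_p(m)|\leq2p$,
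which is also true for $p=2$. Let $a^\flat$ be the squarefull part of
$a$. By the Chinese remainder theorem, we obtain, uniformly in $K$,
\begin{equation}\label{eq:expsum}
S_a(m)\ll a^{1+\epsilon}\,(a^\flat)^{1/2}\,\gcd(a,m)\;.
\end{equation}

The number $\nu(g)$ of roots of $f$ modulo $g$ is the number of ideals
of $\OK$ with quotient $\ZZ/g\ZZ$, so that
$\sum_g\nu(g)g^{-s}=\zeta_K(s)/\zeta(2s)$. The formula for Ramanujan
sums gives $T_k(0)=k\,\theta(k)$, where $\theta=\mu*\nu$ and $\mu$ is
the M\"obius function. Hence
$\sum_k\theta(k)k^{-s}=\zeta_K(s)/(\zeta(s)\zeta(2s))$, and
$\theta(k)\ll k^\epsilon$ uniformly in $K$. Since
$S_a(0)=a^2\sum_{k\mid a}\theta(k)/k$, we have $S_a(0)\ll
a^{2+\epsilon}$ and
\begin{equation}\label{eq:mean}
\sum_{a\leq A}\frac{S_a(0)}{a^2}
=\frac{\zeta_K(2)}{\zeta(2)\,\zeta(4)}\,A+O(A^\epsilon)\;.
\end{equation}

\medskip
At each point of $\Q$, one of $|x_1|,\dots,|x_4|$ is at least
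$\frac12$. By cutting $S$ into pieces and applying signed permutations
of these coordinates that preserve $\Q$, $\Q_K$ and $\lambda$, we may
assume that $x_1\geq\frac12$ on $S$. We then use $x_1$ and
$(x_0,x_3,x_4)$ as coordinates. Let $S(s)\subset\RR^3$ be the slice of
$S$ at $x_1=s$, and let $\phi(s)=\Vol(S(s))/s$. We have
$\int\phi=\lambda(S)$. The function $\phi$ has bounded variation,
since in these coordinates each line meets $S$ in a bounded number of
intervals.

Fix an integer $a$ with $\frac R2\leq a\ll R$, and let
$U=\frac1a\big(R\,S(\frac aR)-(\frac\sigma2,0,0)\big)$. The number
$n_a$ of points of $S\cap\Q_K$ with $x_1=a/R$ is the number of the
$(b,d,e)\in\ZZ^3\cap aU$ such that $de\equiv f(b)\bmod a$. For
$0<\eta\leq1$, let $U^+$ be the closed $\eta$-neighbourhood of $U$,
and let $U^-$ be the set of the points at distance more than $\eta$
from the complement of $U$. These three sets are uniformly bounded,
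and semialgebraic of bounded complexity. In particular, the boundary
of $U$ lies in an algebraic hypersurface of bounded degree. Inside a
fixed ball, the $\eta$-neighbourhood of such a hypersurface has volume
$O(\eta)$, by \cite{Won}. Hence $\Vol(U^\pm)=\Vol(U)+O(\eta)$.

Let $F$ be the sum of the $\ZZ^3$-translates of the characteristic
function $\mathbf 1_{U^\pm}$. As each line meets $U^\pm$ in a bounded
number of intervals, we have $\|F(\cdot+y)-F\|_2^2\ll\|y\|$ on
$\RR^3/\ZZ^3$. We apply Parseval's identity, with $y$ of length
$\frac1{4H}$ along each axis. This gives, for every $H\geq1$,
$$
\sum_{H\leq\|m\|_\infty<2H}\big|\widehat{\mathbf 1_{U^\pm}}(m)\big|^2
\ll H^{-1}\;.
$$
The sum of $\gcd(a,m)^2$ over the same range is $O(a^\epsilon H^3)$.
By Equation \eqref{eq:expsum} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dyadic}
\sum_{H\leq\|m\|_\infty<2H}\big|\widehat{\mathbf 1_{U^\pm}}(m)\,S_a(m)\big|
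\ll a^{1+\epsilon}(a^\flat)^{1/2}H\;.
\end{equation}

Fix a smooth probability density $\chi$ supported in the unit ball,
and let $\psi^\pm$ be the convolution of $\mathbf 1_{U^\pm}$ with
$\eta^{-3}\chi(\cdot/\eta)$. Then $\psi^-\leq\mathbf 1_U\leq\psi^+$.
By Poisson summation, $n_a$ lies between the two sums
$\sum_m\widehat{\psi^\pm}(m)\,S_a(m)$. Since $\widehat\chi(\eta
m)\ll(1+\eta\|m\|)^{-2}$, summing Equation \eqref{eq:dyadic} over the
powers $H$ of $2$ gives
$$
n_a=\frac{S_a(0)}{a^2}\,R^2\,\phi\Big(\frac aR\Big)
+O\big(\eta\,a^{2+\epsilon}+\eta^{-1}a^{1+\epsilon}(a^\flat)^{1/2}\big)\;.
$$
Take $\eta=R^{-1/2}$ and sum over $a$. The errors add up to
$O(R^{5/2+\epsilon})$, because
$$
\sum_{a\ll R}(a^\flat)^{1/2}\ll
R\sum_{n\ll R,\;n\text{ squarefull}}n^{-1/2}\ll R\log(2R)\;.
$$
The main term follows from Equation \eqref{eq:mean} by partial
summation.
\end{proof}

To apply this result, we need two more facts on symplectic forms.

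\begin{lemm}\label{lemm:forms}
(1) There exists a compact semialgebraic set $\B$ of symplectic forms
that meets the $G$-orbit of every symplectic form with three
independent minimal vectors.

(2) The symplectic forms with at least five pairs of minimal vectors
lie in a countable union of semialgebraic sets of dimension at most
$2$.
\end{lemm}

\begin{proof}
Let $v_1,v_2,v_3$ be independent minimal vectors of a symplectic form
$q$. Let $V$ be their real span, and let $g$ be the restriction of $q$
to $V$, seen as a matrix in this basis. It belongs to the
$3$-dimensional convex set $\Omega$ of the positive definite matrices
with diagonal entries $1$. The kernel of the restriction of $E$ to $V$
is spanned by the nonzero vector
$$
r=E(v_2,v_3)\,v_1+E(v_3,v_1)\,v_2+E(v_1,v_2)\,v_3\;,
$$
which is primitive in $L$ by (a) and (b). We have $V=(Ir)^\perp$, so
the plane $\ell=V\cap r^\perp$ is $I$-stable. The form $E$ is
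unimodular on $(V\cap L)/\ZZ r$, hence the projection of $V\cap L$ on
$\ell$ has covolume $\kappa$. Therefore $\det g=\kappa^2g(r)$.

Let $w$ complete $v_1,v_2,v_3$ to a basis of $L$, so that
$E(r,w)=\pm1$. Write $w=t\,r\pm\frac{\kappa}{g(r)}Ir+y$ with $t\in\RR$
and $y\in\ell$. The vector $y$ is determined by the equations
$E(u,y)=E(u,w)$ for $u\in\ell$, so it is a rational function of
$g\in\Omega$. For every $v\in V$, we have
\begin{equation}\label{eq:ext}
q(w+v)=g(t\,r+y+v)+\frac{\det g}{g(r)^2}\;.
\end{equation}
In particular, $q$ is determined by $(g,t)$.

\medskip
(1) We have $\frac12\leq\kappa^2=\det g/g(r)\leq1$. As the minimum is
$1$, Hermite's reduction gives a basis of $L$ on which $q$ is bounded
by an absolute constant. By Equation \eqref{eq:sympl}, there are only
finitely many possibilities for the matrix of $E$ in this basis. For
each of them, fix an integral change of basis to the standard matrix
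of $E$. It follows that the $G$-orbit of $q$ contains a form whose
diagonal entries are at most an absolute constant $C_0$.

Let $\B$ be the set of all the symplectic forms with this property.
The positive definite forms with determinant at least $\frac14$ and
diagonal entries at most $C_0$ make up a compact set. The vectors of
$L$ on which one of them is at most $1$ thus lie in a finite set
$L_0$. So the condition on the minimum can be tested on $L_0$, and
$\B$ is compact and semialgebraic.

\medskip
(2) There are countably many exceptional forms. Fix five pairwise
nonproportional vectors $v_1,\dots,v_5$ of $L$, and let $Z$ be the set
of the nonexceptional symplectic forms for which they are minimal. We
assume that $Z$ is not empty, so that these vectors have rank $3$ or
$4$, and we renumber them as needed.

If the rank is $3$, then $v_4$ and $v_5$ have coordinates $0,\pm1$ in
the basis $v_1,v_2,v_3$. By (c), their supports are distinct, and each
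has at least two elements. The equations $g(v_4)=g(v_5)=1$ then
confine $g$ to a line, and $(g,t)$ to a plane.

If the rank is $4$, then the five vectors contain a unique circuit. If
it has at most four elements, we may assume that $v_4\in V$ and take
$w=v_5$. The equation $g(v_4)=1$ confines $g$ to a plane, and by
Equation \eqref{eq:ext}, the condition $q(w)=1$ leaves at most two
values of $t$ for each $g$.

Otherwise, we may assume that $v_1+\dots+v_5=0$, and we take $w=v_4$.
The numbers $E(v_3,v_k)$ have sum zero and do not all vanish, so we
may assume that $E(v_3,v_1)$ and $E(v_3,v_2)$ are nonzero. Thus at
least two of the coordinates $r_1,r_2,r_3\in\{0,\pm1\}$ of $r$ are
nonzero. Let $p=v_1+v_2+v_3$. On $Z$, we have $q(w)=q(w+p)=1$. The
affine function
$$
g\mapsto\scal{r}{p}=\sum_kr_k+\sum_{k<l}(r_k+r_l)\,g_{kl}
$$
is not constant on $\Omega$. As in the previous case, the part of $Z$
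where it vanishes has dimension at most $2$. Elsewhere, the equation
$q(w)=q(w+p)$ expresses $t$ as a rational function $t(g)$. There
remains the equation
\begin{equation}\label{eq:last}
g\big(t(g)\,r+y\big)+\frac{\det g}{g(r)^2}=1\;,
\end{equation}
and it suffices to prove that it does not hold identically.

As $r$ has two or three coordinates $\pm1$, there is a positive
semidefinite matrix $g_0$ with diagonal entries $1$ and kernel $\RR
r$. For $g=(1-s)g_0+s\,{\rm Id}$, both $\det g$ and $g(r)$ have the
exact order $s$ as $s\to0^+$. Hence $\det g/g(r)^2>1$ on a nonempty
open subset of $\Omega$, where Equation \eqref{eq:last} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:general}]
Let $\mathscr P$ be either the set $\mathscr P_T$ of the perfect pairs
whose polytope is a tetrahedron with a cross-ratio in $T$, or the set
$\mathscr P'$ of those whose polytope is not a tetrahedron. Denote by
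$G_{J,q}$ the stabilizer of a pair $(J,q)$ in $G$. For every $J\in\Q$,
define
$$
\Phi_{\mathscr P}(J)=\sum_{q\in\B\,:\,(J,q)\in\mathscr P}
\frac{\card\,G_{J,q}}{\card\{\gamma\in G:\gamma q\in\B\}}\;.
$$
A perfect pair has at least four pairs of minimal vectors, hence three
independent ones. By Lemma \ref{lemm:forms}~(1), its $G$-orbit
contains pairs $(J,q)$ with $q\in\B$. The weights of these pairs in
the above formula add up to $1$. By Lemma \ref{lemm:orbit}, the sum
$\sum_{J\in\Q_K}\Phi_{\mathscr P}(J)$ is therefore equal to $N_K(T)$
if $\mathscr P=\mathscr P_T$, and to $N_K-N_K(\CC)$ if $\mathscr
P=\mathscr P'$.

The function $\Phi_{\mathscr P}$ does not depend on $K$. Its support
is bounded, since it only involves isometries $J$ of forms in the
compact set $\B$. For a given $J$, a perfect $q\in\B$ is determined by
its set of minimal vectors, which is a subset of the finite set $L_0$.
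Moreover, only finitely many $\gamma\in G$ satisfy
$\gamma\B\cap\B\neq\emptyset$. Thus $\Phi_{\mathscr P}$ takes finitely
many values, and its level sets are semialgebraic by the
Tarski--Seidenberg theorem. Since $\zeta(2)\zeta(4)=\pi^6/540$ and
$\zeta_K(2)R^3=\pi^2V_K$, Proposition \ref{prop:equi} gives
$$
\sum_{J\in\Q_K}\Phi_{\mathscr P}(J)
=\frac{540}{\pi^4}\;V_K\int_\Q\Phi_{\mathscr P}\,d\lambda
+O\big(|D_K|^{5/4+\epsilon}\big)\;.
$$
This proves the first claim, with
\begin{equation}\label{eq:constant}
c(T)=\frac{540}{\pi^4}\int_\Q\Phi_{\mathscr P_T}\,d\lambda\;.
\end{equation}

If $(J,q)\in\mathscr P'$, then $q$ has at least five pairs of minimal
vectors. For a given $q$, the possible $J$ are orthogonal complex
structures anticommuting with $I$, and these form a circle. By Lemma
\ref{lemm:forms}~(2), the function $\Phi_{\mathscr P'}$ vanishes
outside a countable union of semialgebraic sets of dimension at most
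$3$. As $\Q$ has dimension $4$, its integral is zero, which proves the
second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:count} and Corollary
\ref{coro:lower}]
Let $c=c(\CC)$. By Theorem \ref{theo:general}, we only have to prove
that $c\,\vreg>1$. The volume of an ideal tetrahedron is a continuous
function of its cross-ratio on $\PP^1(\CC)$, and it reaches its
maximum $\vreg$ only at $e^{\pm i\pi/3}$ (see \cite{Mil}). The Voronoi
polytopes have at most $12$ vertices, hence bounded volume. Since they
tile $\htr$, the volumes of representatives of their classes add up to
at least $V_K$.

For $\eta>0$, let $T_\eta$ be the set of the points of $\CC$ at
distance at least $\eta$ from both $e^{\pm i\pi/3}$. A tetrahedron
with a cross-ratio in $T_\eta$ has volume at most $\vreg-\eta'$, for
some $\eta'>0$ depending only on $\eta$. Dividing the above volume
inequality by $V_K$ and letting $D_K$ tend to $-\infty$, we get
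$$
1\leq c\,\vreg-\eta'\,c(T_\eta)\;.
$$
In particular $c>0$, and it remains to see that $c(T_\eta)$ tends to
$c$ as $\eta\to0$. By monotone convergence, it suffices to prove that
the $J\in\Q$ admitting a perfect pair with a regular tetrahedron form
a null set.

Fix $v_1,\dots,v_4\in L$ that span distinct complex lines for some
$J\in\Q$, and let $z=e^{\pm i\pi/3}$. Suppose that the polynomial
equation
$$
\delta_J(v_1,v_2)\,\delta_J(v_3,v_4)
=z\;\delta_J(v_1,v_3)\,\delta_J(v_2,v_4)
$$
holds on a set of positive measure. Then it holds on the whole
connected analytic manifold $\Q$. Since
$\delta_{-J}=-\overline{\delta_J}$, it also holds with $\bar z$ in
place of $z$. So its right hand side vanishes identically, contrary to
the choice of the $v_k$. As there are countably many such quadruples,
the result follows.
\end{proof}

\medskip
\noindent{\bf Remark.} The fields over which a polytope with twelve
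vertices occurs can be read off from the above proofs. Let
$K=\QQ(\sqrt{-d})$ with $d$ squarefree. A cuboctahedron occurs if and
only if $d=2a^2+b^2$ for some integers with $0\leq b<a$, and a
truncated tetrahedron occurs if and only if $d=2a^2+b^2$ for some
integers with $0<a<b$.

Indeed, twelve vertices require an exceptional form. In the first case
of the proof of Theorem \ref{theo:types}, the pure quaternion $\sqrt
d\,\eta$ then belongs to the Hurwitz order, which gives the necessity.
Conversely, let $\sqrt2\,\xi=i-j$ and $\sqrt d\,\eta=ai+aj+bk$. The
form $E(u,v)=\sqrt2\,\scal{u\xi}{v}$ is integral and unimodular on the
Hurwitz order. The map $J:u\mapsto u\eta$ belongs to $\Q_K$, since $a$
and $b$ are odd when $d\equiv3\bmod4$. By Lemma \ref{lemm:orbit}, the
norm of $\HH$ gives a perfect form over $K$ with the required
polytope. For instance, the equalities $163=2\cdot9^2+1^2$ and
$67=2\cdot3^2+7^2$ account for the cuboctahedron over
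$\QQ(\sqrt{-163})$ and the truncated tetrahedron over
$\QQ(\sqrt{-67})$ in the tables of \cite{Yas}.

{\small
\begin{thebibliography}{EGM}

\bibitem[Ash]{Ash} A.~Ash, \emph{Deformation retracts with lowest
possible dimension of arithmetic quotients of self-adjoint homogeneous
cones}, Math. Ann. \textbf{225} (1977) 69--76.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real
algebraic geometry}, Springer, 1998.

\bibitem[BS]{BS} P.~Buser and P.~Sarnak, \emph{On the period matrix of
a Riemann surface of large genus}, with an appendix by J.~H.~Conway
and N.~J.~A.~Sloane, Invent. Math. \textbf{117} (1994) 27--56.

\bibitem[Cre]{Cre} J.~E.~Cremona, \emph{Hyperbolic tessellations,
modular symbols, and elliptic curves over complex quadratic fields},
Compositio Math. \textbf{51} (1984) 275--324.

\bibitem[EGM]{EGM} J.~Elstrodt, F.~Grunewald and J.~Mennicke,
\emph{Groups acting on hyperbolic space}, Springer, 1998.

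\bibitem[HB]{HB} D.~R.~Heath-Brown, \emph{A new form of the circle
method, and its application to quadratic forms}, J. reine angew. Math.
\textbf{481} (1996) 149--206.

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number
theory}, Amer. Math. Soc., 2004.

\bibitem[Koe]{Koe} M.~Koecher, \emph{Beitr\"age zu einer
Reduktionstheorie in Positivit\"atsbereichen I}, Math. Ann.
\textbf{141} (1960) 384--432.

\bibitem[Mar]{Mar} J.~Martinet, \emph{Perfect lattices in Euclidean
spaces}, Springer, 2003.

\bibitem[Mil]{Mil} J.~Milnor, \emph{Hyperbolic geometry: the first 150
years}, Bull. Amer. Math. Soc. \textbf{6} (1982) 9--24.

\bibitem[STY]{STY} K.~Scheckelhoff, K.~Thalagoda and D.~Yasaki,
\emph{Perfect forms over imaginary quadratic fields},
arXiv:2105.00593.

\bibitem[vdG]{vdG} G.~van der Geer, \emph{Hilbert modular surfaces},
Springer, 1988.

\bibitem[Won]{Won} R.~Wongkew, \emph{Volumes of tubular neighbourhoods
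of real algebraic varieties}, Pacific J. Math. \textbf{159} (1993)
177--184.

\bibitem[Yas]{Yas} D.~Yasaki, \emph{Hyperbolic tessellations
associated to Bianchi groups}, arXiv:0908.1762.

\end{thebibliography}
}

\end{document}
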